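# Causal and radially stable anisotropic Tolman VII solution by gravitational decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the minimal geometric deformation to construct exact anisotropic Tolman VII stars made of a perfect fluid and collisionless particles on circular orbits. For every compactness $1/5\le M/R\le 1/3$ we obtain solutions that are regular, causal and obey the dominant and strong energy conditions. The matter fixes the dynamics, and we derive an energy principle for radial pulsations. We prove causality and radial stability for an open set of solutions that contains stars with $M/R>1/3$. In contrast, no isotropic Tolman VII star with $M/R\ge5/16$ is causal. The anisotropic solution of Hensh and Stuchlík is a mixture of the same kind, and as such its published example is radially unstable.

## I. Introduction

The Tolman VII solution [1] is a standard analytic model of a neutron star, but causality restricts its compactness $C=M/R$ severely. With zero surface density it is radially stable up to $C\simeq0.343$, yet its central sound speed exceeds that of light for $C>0.270$ [2,3]. For the modified density profiles tabulated in [3] the causal limit is at most $0.278$. Self-bound and anisotropic versions are studied in [4].

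Ovalle's minimal geometric deformation (MGD) [5] makes a perfect fluid anisotropic by changing only the radial metric component. Hensh and Stuchlík [6] applied it to Tolman VII with the pressure mimic constraint. They obtained an exact solution and plotted it for $C=1/5$. They did not specify the matter behind the extra source, or examine causality or stability. Later work coupled Tolman VII to a polytrope [7] and deformed the ultracompact Schwarzschild star [8].

Two recent papers are close to ours. Santana et al. [9] combined the Tolman IV potential with a linear equation of state, for $C<1/3$. They computed radial modes under two postulated responses of the anisotropy, and found that the spectrum depends on the choice. Andrade et al. [10] showed that it matters whether acceptability is imposed on each source or only on their sum.

We take the anisotropic component to be an Einstein cluster [11], whose dynamics is known [12], so no response has to be postulated. Our results are as follows.

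**(A)** For every $1/5\le C\le1/3$ there is a closed-form, one-parameter family of anisotropic solutions with the Tolman VII temporal potential. They are regular and match the Schwarzschild exterior. Each component is causal and obeys the dominant and strong energy conditions.

**(B)** For an open set of parameters, which includes stars with $C=1/3$ and with $C>1/3$, the solution has these properties and is linearly stable against radial perturbations. Its effective density and both pressures decrease outwards, with $0<dp_r/d\rho_{\rm eff}<1$ and $0<dp_t/d\rho_{\rm eff}<1$.

**(C)** No isotropic Tolman VII star with $C\ge5/16$ is causal, whatever its surface density. The pressure mimic solution is a fluid plus a cluster, and its fluid has the sound speed of the seed. This mixture is radially unstable if the surface density vanishes and $C>1/6$.

Causal and radially stable stars with $C>1/3$ are known for other matter, numerically for stiff fluids and elastic bodies [13] and exactly for one ultrarigid solid [14]. To our knowledge, (B) gives the first within the Tolman VII family or its decoupled extensions.

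Sections II and III set up the field equations, the deformation and the matching. Section IV treats pulsations, and Section V treats the seed and proves (C). Sections VI and VII prove (A) and (B). Section VIII concludes.

## II. Einstein's field equations

We use geometric units, set $R=1$, and absorb the factor $8\pi$ into all densities and pressures. Write

$$ds^2=N^2dt^2-\frac{dr^2}{\mu}-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad x=r^2,\qquad y=\frac{rN'}{N}.$$

A prime denotes $d/dr$ and a subscript $x$ denotes $d/dx$. The field equations are

$$[r(1-\mu)]'=x\rho_{\rm eff},\qquad \mu(1+2y)=1+xp_r,\qquad rp_r'=-(\rho_{\rm eff}+p_r)y+2(p_t-p_r).\tag{1}$$

The first component of the matter is a barotropic fluid with density $\rho$, pressure $p$, $w=\rho+p$ and sound speed $c=(dp/d\rho)^{1/2}$. The second is a cluster of density $\rho_c$, made of particles on randomly oriented circular geodesics of speed $\sqrt y$. The two interact only through gravity, so

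$$\rho_{\rm eff}=\rho+\rho_c,\qquad p_r=p,\qquad p_t=p+\tfrac12y\rho_c,\qquad rp'=-wy.\tag{2}$$

The effective quantities determine this splitting uniquely. The matter is *causal* if $c\le1$, and if $y<1$ wherever $\rho_c>0$. If also $0\le p\le\rho$ and $\rho_c\ge0$, both components and their sum obey the dominant and strong energy conditions.

Define

$$\gamma=\frac{xw}{2\mu},\qquad \gamma_c=\frac{x\rho_c}{2\mu},\qquad \Pi=\frac{xp}{\mu},\qquad \Lambda=\Pi+(1+y)\gamma .$$

Given (2) and the second equation in (1), the first equation in (1) is equivalent to either of

$$\frac{r\mu'}{2\mu}=y-\gamma-\gamma_c,\qquad ry'+y(1+2y)=\Lambda+(1+2y)\gamma_c .\tag{3}$$

## III. Minimal geometric deformation and matching

Let a subscript $0$ label a perfect fluid seed. We keep its potential $N$, so that $ry'+y(1+2y)=\Lambda_0$. Choose any fluid obeying $rp'=-wy$ in this potential, and put $\bar p=p_0-p$ and $\bar w=w_0-w$. Then (1) and (3) are solved without integration by

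$$\mu=\mu_0-\frac{x\bar p}{1+2y},\qquad (1+2y)\rho_c=(1+y)\bar w+2\bar p\left(1-\frac{\Lambda_0}{1+2y}\right).\tag{4}$$

This is an MGD whose extra source is the cluster minus the removed fluid. If $p(1)=p_0(1)=0$, then $N$, $N'$ and $\mu$ keep their surface values. The solution therefore matches the seed's Schwarzschild exterior without a surface layer.

The pressure mimic constraint of [5,6] is the case $\bar p=\alpha p_0$, $\bar w=\alpha w_0$. For it, (4) gives

$$\mu=(1-\alpha)\mu_0+\frac{\alpha}{1+2y},\qquad \rho_c=\alpha\,\frac{2p_0+(1+y)w_0}{(1+2y)(1+xp_0)}.\tag{5}$$

For $0<\alpha<1$ and $y<1$, that solution is thus a cluster plus the seed fluid scaled by $1-\alpha$. The scaling does not change the sound speed.

## IV. Radial pulsations

We follow Chandrasekhar [15], with one displacement for each component as in [16]. Let $\xi$ displace the fluid and $\eta$ the cluster, each particle keeping its angular momentum [12]. We assume that $w$ and $\rho_c$ are continuous and that $\rho_c(1)=0$. Eulerian changes are denoted by $\delta$.

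The $tr$ field equation gives $\delta\mu=r(w\xi+\rho_c\eta)$. Conservation of fluid particles and (3) then give

$$\delta p=\frac wr\,(y\xi-c^2X),\qquad X=r\xi'+(2-y)\xi+\gamma_c(\xi-\eta).$$

Perturbing the second equation in (1), we find

$$r\,\delta y=-\gamma c^2X-(1+y)\gamma\xi-(1+2y)\gamma_c\eta .$$

The Euler equation reads $\ddot\xi/(N^2\mu)=-(\delta p/w)'-\delta y/r$.

To first order in its radial velocity, a particle of specific angular momentum $\ell$ obeys $\ddot r=-N^2\mu(y-v^2)/r$, where $v^2=\ell^2/(r^2+\ell^2)$. Hence

$$\frac{x\ddot\eta}{N^2\mu}=-r\,\delta y-[ry'+2y(1-y)]\eta .$$

Eliminating $\delta p$, $\delta y$ and $y'$ gives

$$\begin{aligned}\frac{x\ddot\xi}{N^2\mu}&=r(c^2X)'+(\gamma-1)c^2X-yX-V\xi-(1+y)\gamma_c(\xi-\eta),\\ \frac{x\ddot\eta}{N^2\mu}&=\gamma\,[c^2X+(1+y)\xi]-K\eta,\end{aligned}\tag{6}$$

where

$$V=\Pi-y(4+y),\qquad K=\Lambda-y(4y-1).$$

The displacement $\xi$ is regular at the centre. The Lagrangian pressure change $-wc^2X/r$ is continuous and vanishes at the surface.

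Put $\varepsilon=\rho_c/w$ and $W=Nw/\sqrt\mu$, so that $rW'/W=\gamma+\gamma_c-y-y/c^2$. Multiply the equations (6) by $W\dot\xi$ and $W\varepsilon\dot\eta$ and integrate by parts. The system is symmetric and conserves $I(\dot\xi,\dot\eta)+Q(\xi,\eta)$, where

$$I(\xi,\eta)=\int_0^1\frac{xW(\xi^2+\varepsilon\eta^2)}{N^2\mu}\,dr,$$

$$Q(\xi,\eta)=\int_0^1W\left[c^2X^2+V\xi^2+(1+y)\gamma_c(\xi^2-2\xi\eta)+\varepsilon K\eta^2\right]dr.\tag{7}$$

For $\rho_c=0$ this is Chandrasekhar's functional. We call the star *radially stable* if $Q\ge\kappa I$ for some $\kappa>0$. All solutions of (6) with finite energy are then bounded in the norm $I^{1/2}$. If $Q$ takes a negative value, the spectral theorem gives exponentially growing solutions.

**Instability criterion.** *The star is unstable if $K<0$ on an interval where $w>0$ and $\rho_c>0$.*

Take a smooth $\chi\not\equiv0$ supported in that interval. Set $\xi=n^{-1}\chi\sin nr$ and choose $\eta$ so that $X=0$. Then $\eta=(r\chi/\gamma_c)\cos nr+O(1/n)$, and as $n\to\infty$

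$$Q\to\frac12\int W\varepsilon K\left(\frac{r\chi}{\gamma_c}\right)^2dr<0 .$$

For a pure cluster, $K\ge0$ reduces to the familiar condition $r\ge6m(r)$, with $m$ the mass function (cf. [12]).

**Stability criterion.** *For a smooth function $G(x)$ with $G(1)=0$, define*

$$S=V-rG'+G(3-y-\gamma)+\frac{G(y-G)}{c^2},\qquad P=(G+1+y)\gamma,\qquad T=P-K.$$

*The star is radially stable if $K/x$ has a positive lower bound on the cluster and $(S-\varepsilon PT/K)/x$ has one throughout the star.* Outside the cluster the term containing $\varepsilon$ is omitted.

The proof adapts the classical Jacobi substitution. Insert $c^2X^2\ge2GX\xi-G^2\xi^2/c^2$ into (7), and use

$$2WG\xi\,[r\xi'+(2-y)\xi]=(rWG\xi^2)'+W\xi^2\left[-rG'+G\left(3-y+\frac{y}{c^2}-\gamma-\gamma_c\right)\right].$$

The total derivative integrates to zero. Completing the square in $\eta$ leaves

$$Q\ge\int_0^1W\left[\left(S-\frac{\varepsilon PT}{K}\right)\xi^2+\varepsilon K\left(\eta-\frac PK\xi\right)^2\right]dr .$$

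Since $P/x$ is bounded, $Q\ge\kappa I$ follows.

## V. Interior perfect fluid Tolman VII solution

With $b>0$, $a=b+2C$ and $q=y/x$, the seed is

$$\mu_0=1-ax+bx^2,\qquad \rho_0=3a-5bx,\qquad p_0=2\mu_0q-a+bx,$$

$$N\propto\sin z,\qquad q=\sqrt{b/\mu_0}\,\cot z,\qquad z=\operatorname{arccot}\frac{C}{\sqrt{b(1-2C)}}-\frac12\int_x^1\sqrt{\frac b{\mu_0}}\,dx .$$

The integral is elementary. The function $q$ satisfies

$$-2\mu_0q_x=\mu_0q^2-(a-2bx)q+b,\qquad q(1)=\frac{C}{1-2C}.\tag{8}$$

The right-hand side of the differential equation has discriminant $a^2-4b$, so $q$ decreases whenever $a^2<4b$. The sound speed is given by $c_0^2=w_0q/(10b)$.

### A. Causality bound for the seed

Let $C\ge5/16$. Put $u=\sqrt{\mu_0}\,q/2$ and $\sigma=\int_x^1dx/\sqrt{\mu_0}$. Then $du/d\sigma=u^2+b/4$, and $u>0.255$ at the surface. The function $(0.255+b\sigma/4)/(1-0.255\sigma)$ is a subsolution of this equation.

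By Jensen's inequality, the centre lies at $\sigma\ge(1-C-b/6)^{-1/2}>6/5$. Hence $q(0)>0.73+0.86b$, and

$$5b\,[c_0^2(0)-1]=q(0)[q(0)+a]-5b>(0.73+0.86b)(1.355+1.86b)-5b .$$

The last quadratic has negative discriminant, so it is positive. Thus $c_0(0)>1$, which is the first part of (C).

### B. The seeds with $a=1$

Hensh and Stuchlík use $a=1$, $b=1-2C$. The density is nonnegative for $C\ge1/5$. We take $1/5\le C\le1/3$, so $q$ decreases.

Define $\tau=\sin^2z$ and $H=w_0\tau$. Since $\tau_x=q\tau$,

$$H_\tau=\frac{w_0}2-\frac{5b}q=\frac{5b}q\,(c_0^2-1).\tag{9}$$

Both $w_0$ and $q$ decrease, so $H$ is a strictly concave function of $\tau$.

For $C=1/3$, put $s=1-x$, $D=1+s+s^2$ and $j=(1+2s)/D$, so that $1\le j<1.16$. Then $\mu_0=D/3$ and

$$z=\frac\pi4-\frac12\ln\frac{1+2s+2\sqrt D}{3},\qquad q=\frac{\cot z}{\sqrt D},\qquad w_0=\frac23\,(Dq+1+2s).\tag{10}$$

In particular $q(0)\simeq1.3596$, $H(0)\simeq0.7210$ and $H(1)=2/3$. We claim that

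$$1\le q\le1+s/2 .\tag{11}$$

The lower bound holds because $q$ decreases to $q(1)=1$. Equation (8) reads $2\,dq/ds=q^2-jq+1/D$. At $q=1+s/2$ its right-hand side equals $1+s(s^3+5s^2+s-6)/(4D)$, which is at most $1$ for $s\le0.9$. This gives the upper bound for $s\le0.9$. For larger $s$ it follows from $q\le q(0)<1.45$.

Smaller $C$ is handled by comparison. The pressure obeys

$$-p_{0,x}=\frac{(\rho_0+p_0)(p_0+1-bx)}{4\mu_0},\qquad p_0(1)=0,$$

and the right-hand side increases as $b$ decreases. So at fixed $x$ the quantities $p_0$, $w_0$ and $q=(p_0+1-bx)/(2\mu_0)$ increase with $C$. The same holds for $\ln[H(x)/H(0)]=\int_0^x(q/2-5b/w_0)\,dx$. Therefore, for all $1/5\le C\le1/3$,

$$q\le\tfrac32,\qquad y<1\ \text{ for }x<1,\qquad H(1)<H(0).\tag{12}$$

### C. The pressure mimic solution

Consider (5) with $0<\alpha<1$, for a seed with $y<1$ and $\rho_0(1)=0$. At the surface $\Lambda=0$ and $y=C/(1-2C)$, so

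$$K(1)=\frac{C(1-6C)}{(1-2C)^2}.$$

Both components are present just below the surface. By the instability criterion, the mixture is unstable whenever $C>1/6$. The example plotted in [6] has $a=1$ and $C=1/5$. Its surface density vanishes and $K(1)=-1/9$. This completes (C).

## VI. Anisotropic Tolman VII solution by gravitational decoupling

Take $a=1$ and $1/5\le C\le1/3$. Choose any $x_1\in(0,1)$ with $H(x_1)\le H(0)$; such points exist by (12). Put

$$h=H(x_1),\qquad \rho_*=\rho_0(x_1)-p_0(x_1).$$

In the envelope $x\ge x_1$ we keep the seed. In the core $x\le x_1$ we use maximally stiff matter, as in [17]:

$$\boxed{\;w=\frac{h}{\sin^2z},\qquad p=\rho-\rho_*=\frac{w-\rho_*}{2},\qquad \mu=\frac{1+xp}{1+2y},\;}\tag{13}$$

with $\rho_c$ given by (4). Since $p_x=-wq/2$, this is an exact solution.

It is analytic in $x$ at the centre, with $\mu(0)=1$. At $x_1$ the functions $p$ and $w$ are continuous and $\rho_c$ vanishes. The matching of Section III applies.

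By concavity $H_\tau<0$ in the envelope, so $c<1$ there by (9). In the core $c=1$. It follows that $\rho-p$ does not decrease inwards from its nonnegative surface value, so $0\le p\le\rho$. By (12), $y<1$ in the core.

It remains to show that $\rho_c>0$ for $x<x_1$. Let $\tau_0=\tau(0)$ and $\tau_1=\tau(x_1)$. In the core

$$\bar w=\frac{H-h}{\tau}\ge0,\qquad \bar p=\int_\tau^{\tau_1}\frac{\bar w(\tau')}{2\tau'}\,d\tau'>0 .$$

Since $q$ decreases, $ry'\le2y$ and $\Lambda_0\le y(3+2y)$. Equation (4) then gives

$$\rho_c\ge\frac{1+y}{1+2y}\left[\bar w-2\,\frac{2y-1}{2y+1}\,\bar p\right].\tag{14}$$

This is positive when $y\le1/2$.

Now let $1/2<y<1$. Concavity and $H(0)\ge h$ imply $\bar w(\tau')\le\bar w(\tau)\,\tau/(\tau-\tau_0)$ for $\tau'\ge\tau$. Moreover,

$$\frac{\tau}{\tau_0}=\exp\int_0^xq\,dx\ge1+y,\qquad \ln\frac{\tau_1}{\tau}=\int_x^{x_1}\frac yx\,dx\le\ln\frac1x=\ln\frac qy\le\ln3 .$$

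Thus $2\bar p\le\bar w\,(1+y)(\ln3)/y$. The term subtracted in (14) is therefore at most

$$\left(1-\frac1{y(2y+1)}\right)(\ln3)\,\bar w\le\tfrac23(\ln3)\,\bar w<\bar w .$$

So $\rho_c>0$ and $p_t>p_r$ for $0<x<x_1$. This proves (A).

## VII. A stable ultracompact configuration

We now fix

$$a=1,\qquad C=\tfrac13,\qquad x_1=\tfrac{19}{20},$$

for which $h\simeq0.69013$ and $\rho_*\simeq1.38143$. The cluster supplies about 15% of the central density.

Put $d=\bar w/w=H/h-1$. Table I lists values of the elementary functions (9), (10) and (13), obtained by direct substitution. Monotonicity will control each whole interval between the nodes.

**Table I.** The first six columns give rounded values at $x$. The last three refer to the interval from $x$ to the next node. They are lower bounds for $Y_1$ and $Y_3$ and upper bounds for $Y_2$, defined in (17) and (21). Unneeded entries are omitted.

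| $x$ | $y$ | $d$ | $H_\tau$ | $\bar w$ | $\bar p$ | $Y_1$ | $Y_2$ | $Y_3$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0 | 0.0447 | 1.134 | 0.202 | 0.151 | 1.52 | 0.92 | 1 |
| 0.05 | 0.0670 | | 0.996 | 0.258 | 0.143 | 1.25 | 0.83 | 1 |
| 0.1 | 0.1320 | | 0.864 | 0.301 | 0.134 | 1.06 | 0.76 | 1 |
| 0.15 | 0.1953 | | 0.737 | 0.333 | 0.124 | 0.91 | 0.70 | 0.99 |
| 0.2 | 0.2569 | | 0.614 | 0.354 | 0.113 | 0.67 | 0.67 | 0.83 |
| 0.3 | 0.3753 | | 0.381 | 0.371 | 0.089 | 0.52 | 0.58 | 0.70 |
| 0.4 | 0.4877 | | 0.163 | 0.359 | 0.067 | 0.39 | 0.52 | 0.59 |
| 0.5 | 0.5939 | 0.1357 | −0.043 | 0.325 | 0.046 | | 0.45 | 0.49 |
| 0.6 | 0.6938 | 0.1282 | | | | | 0.39 | 0.40 |
| 0.7 | 0.7862 | 0.1091 | | | | | 0.30 | 0.33 |
| 0.8 | 0.8696 | 0.0768 | | | | | 0.20 | 0.27 |
| 0.9 | 0.9418 | 0.0297 | | | | | 0.07 | 0.26 |
| 0.95 | 0.9729 | 0 | | | | | | |

The maximum of $H$ lies between $x=0.4$ and $x=0.5$, where $\tau$ changes by less than $0.033$. The tangent at $x=0.5$ therefore gives

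$$d\le0.1357+0.044\times0.033/h<0.138 .$$

Let $d^+=0.138$ for $x<1/2$, and $d^+=d(x)$ for $x\ge1/2$, where $d$ decreases. Then $\bar w\le d^+w$, and by integration $\bar p\le d^+p$. With (4) and $\mu\le\mu_0$ this gives

$$(1+2y)\gamma_c\le d^+\Lambda,\qquad \Lambda\ge\frac{\Lambda_0}{1+d^+}.\tag{15}$$

Next put $E=x^2[(1+2s)q-1]/D$. Equation (8) becomes $2x^2q_x=E-y^2$. Together with $q\ge1$ and $q_x<0$, this yields

$$\frac{2xsy}{D}\le E\le y^2,\qquad q\left(1-\frac y2\right)\le y_x\le q,\qquad \Lambda_0=y(3+y)+E .\tag{16}$$

In particular $y$ increases.

### A. Monotonicity of the density and pressures

Differentiate (4), using (16), $\bar w_x=q(H_\tau-\bar w)$ and $\bar p_x=-q\bar w/2$:

$$\begin{aligned}(1+2y)^2\rho_{c,x}={}&q(1+y)(1+2y)H_\tau-\left[q(2+2y+y^2-E)+y_x\right]\bar w\\&-\left[\frac{2y_x(5-4E)}{1+2y}+2E_x\right]\bar p .\end{aligned}$$

The first square bracket is at least $q(3+3y/2)$. Since $q_x\ge-q^2/2$,

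$$E_x\ge\frac{x^2}{D}\left\{\left(\frac2x+j\right)[(1+2s)q-1]-2q-\frac{(1+2s)q^2}{2}\right\}.$$

*The range $x\ge1/2$.* Here $H_\tau<0$, $q\le5/4$ and $E_x\ge-(2q+q^2)>-4.1$. As $\bar w$ and $q$ decrease, $\bar p\le q\bar w/4$. So $-2E_x\bar p\le2.05\,q\bar w$, and $\rho_{c,x}<0$.

*The range $x\le1/2$.* Here $2/x+j\ge5$ and $1+2s\ge2$. The braces are then at least $q(8-q)-5>0$, so $E_x\ge0$. It suffices to show that

$$H_\tau<Y_1:=\frac{3(2+y)}{2(1+y)(1+2y)}\,\bar w+\frac{(2-y)(5-4y^2)}{(1+y)(1+2y)^2}\,\bar p .\tag{17}$$

Both coefficients decrease with $y$, and $\bar p$ and $H_\tau$ decrease with $x$. On any interval $\bar w$ is at least the smaller of its end values, because $H-h-k\tau$ is concave for every constant $k$.

We therefore bound $Y_1$ using $y$ and $\bar p$ at the right end and the smaller end value of $\bar w$. In every row of Table I this bound exceeds $H_\tau$ at the left end. Hence $\rho_{c,x}<0$ throughout the core.

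In the core $\rho_x=p_x=-wq/2$, and (15) gives $\rho_c<w$. Consequently

$$\rho_{{\rm eff},x}<p_{r,x}<0,\qquad p_{t,x}\le-\tfrac12q(w-\rho_c)<0,\qquad (\rho_{\rm eff}-p_t)_x=\left[\left(1-\tfrac y2\right)\rho_c\right]_x<0 .$$

So $dp_r/d\rho_{\rm eff}$ and $dp_t/d\rho_{\rm eff}$ lie in $(0,1)$. In the envelope both equal $c_0^2\in(0,1)$.

### B. Radial stability

We apply the stability criterion with $G=3s$. For $c=1$,

$$S=\Pi-y(4+y)+6x+3s(3x-\gamma),\qquad T=3s\gamma-\Pi+y(4y-1).\tag{18}$$

For the seed, $\gamma_0/x=q+j$ and $\Pi_0/x=2(q-1)+sj\le2.16s$. Let $S_0$ and $T_0$ be the expressions (18) evaluated on the seed. By (11),

$$\begin{aligned}S_0/x&=4+9s-2sj-(2+3s)q-xq^2\ \ge\ 1+2.68s-0.75s^2+0.25s^3,\\ T_0/x&=2+2sj+xq(4q-3)\ \le\ 3+3.82s-1.5s^2-s^3 .\end{aligned}\tag{19}$$

In the envelope $G<y$ and $c<1$. Hence $S\ge S_0\ge x$ there, as required.

In the core we first show that $\gamma\le\gamma_0$. This is equivalent to $d\ge x\bar p/(1+xp)$.

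- Where $H$ decreases, it follows from $\bar p\le dp$.
- Where $H$ increases, $d\ge d(0)>0.044$. Also $xp\le xp_0\le0.72\,s(1-s^3)\le0.36$, so $x\bar p/(1+xp)\le0.138\times0.36/1.36<0.037$.

Furthermore $\Pi\ge\Pi_0/1.138\ge\Pi_0-0.28\,xs$. Inserting these two bounds in (18) and using (19), we obtain $S\ge x$ and

$$\frac TS\le\Theta(s):=\frac{3+4.1s-1.5s^2-s^3}{1+2.4s-0.75s^2+0.25s^3}.\tag{20}$$

The function $\Theta$ decreases on $[0,1]$, since the numerator of its derivative is $-3.1+1.5s-5.775s^2-6.85s^3+1.125s^4<0$.

Now $\varepsilon P=(3s+1+y)\gamma_c$. Equations (15), (16) and (20) give

$$\begin{aligned}\frac{\varepsilon PT}{\Lambda S}&\le Y_2:=d^+\,\frac{3s+1+y}{1+2y}\,\Theta(s),\\ \frac K\Lambda&\ge Y_3:=1-\frac{(1+d^+)\max(4y-1,0)}{3+y+2xs/D}.\end{aligned}\tag{21}$$

On each interval, $Y_2$ is bounded above by taking $\Theta$ at the right end and the other two factors at the left end. Likewise $Y_3$ is bounded below by taking $d^+$ at the left end, $y$ at the right end, and the smaller end value of the unimodal function $2xs/D$.

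Every row of Table I has $Y_3\ge0.26$ and $Y_2\le0.98\,Y_3$. Since $\Lambda/x$ is positive on the closed core, $K/x$ and $(S-\varepsilon PT/K)/x$ have positive lower bounds. The star is radially stable.

### C. Beyond the photon sphere

Equations (4) and (13) define a solution for all $(a,b,x_1)$ near $(1,\tfrac13,\tfrac{19}{20})$. At that point we have proved the following strict inequalities.

- On $[0,x_1]$: $y<1$; $\rho_{c,x}$, $p_{t,x}$ and $(\rho_{\rm eff}-p_t)_x$ are negative; $K/x$ and $(S-\varepsilon PT/K)/x$ are positive.
- On $[x_1,1]$: $0<c<1$, $\rho>0$ and $S>0$.

All these quantities depend continuously on $x$ and on the parameters, so the inequalities persist in a neighbourhood. Positivity of $\rho_c$ follows there from $\rho_{c,x}<0$ and $\rho_c(x_1)=0$. The neighbourhood contains points with $C=(a-b)/2>1/3$. This proves (B).

These stars lie inside the Schwarzschild photon sphere $r=3M$. Since $y(x_1)<1<y(1)$, they also have an inner light ring in the envelope, where there are no cluster particles.

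## VIII. Conclusions

A perfect fluid and an Einstein cluster provide an explicit source for the minimal geometric deformation, and they fix its dynamics. With this source, the pressure mimic construction of [6] keeps any superluminal sound speed of its seed, and its published example is radially unstable.

Confining the cluster to a stiff core removes both defects while keeping the Tolman VII potential, mass and radius. The resulting exact stars are causal and radially stable at and beyond $M/R=1/3$, whereas isotropic Tolman VII stars lose causality before $M/R=5/16$.

Our stability result is linear and concerns spherical perturbations only. It is proved in a neighbourhood of the configuration of Section VII, whose size we have not estimated, and not for the whole family (A). The instability in (C) refers to the fluid and cluster dynamics, and other matter with the same static stresses may behave differently. Nonradial and nonlinear stability are not addressed here.
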